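\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}

\title{Relative property A and random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ji, Ogle and Ramsey that a countable group with property A relative to a finite family of subgroups has property A exactly when the subgroups do. Taking the first point of each of Yu's sets in a random order gives a random map which moves points a bounded distance and seldom separates nearby points. The theorem follows by composing two such maps. The proof starts and ends with the original definitions and quotes no other result. We also show that the family of subgroups need not be finite.
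\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Yu's property A \cite{Yu} is a F{\o}lner-type condition which guarantees that a metric space embeds coarsely in a Hilbert space. For a countable group it is equivalent to the existence of an amenable action on a compact space \cite{HR}. In \cite{JOR1}, Ji, Ogle and Ramsey introduced a relative form of the condition, in which cosets take the place of points, and proved the following.

\begin{thm*}
Let $\mH$ be a finite family of subgroups of a countable group $G$, and assume that $G$ has relative property A with respect to $\mH$. Then $G$ has property A if and only if every member of $\mH$ does.
\end{thm*}

Their proof uses invariant means, the long exact sequence of relative bounded cohomology, and the cohomological description of amenable actions due to Brodzki, Niblo, Nowak and Wright \cite{BNNW}. Three more direct routes are known. The theorem can be deduced from a result of Ozawa on amenable actions \cite[Proposition 11]{Oz} (see also \cite[Proposition 5.2.1]{BO}), or from the gluing theorem of Dadarlat and Guentner for partitions of unity \cite[Theorem 3.1]{DG}. Ji, Ogle and Ramsey later gave an argument with unit vectors in Hilbert space \cite[Lemma 3.2 and Theorem 3.3]{JOR2}. Each route replaces Yu's sets by functions, using characterizations such as those of Higson--Roe \cite{HR} and Tu \cite{Tu}. It then forms a weighted combination of these functions over the cosets, estimates the variation of the combination, and translates back.

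In this paper each point chooses a single coset, and there is nothing to glue. Relative property A says that one can assign to each $x\in G$ a random coset near $x$, so that nearby points usually receive the same coset. Property A of the subgroups says that one can assign to each point of a coset a random point near it, so that nearby points usually receive the same point. We do one and then the other. The composite separates two nearby points only if one of the two steps does, and this observation replaces the norm estimates of the earlier proofs. The passage from Yu's sets to random maps needs neither a normalization nor a computation. The only calculation left is an integer rounding which returns us to Yu's sets. The whole argument, including both translations, is Proposition \ref{prop:char} and Theorem \ref{thm:main}.

Several ingredients are borrowed. Comparing finite sets by their first elements in a random order is Broder's min-wise hashing \cite{Br,BCFM}. The rounding is a version of that in \cite[Lemma 3.5]{HR}. Choosing the data for the subgroups after the relative data is common to all three routes above, and we use nearest points of cosets and the radius $R+2S$ as in \cite[Theorem 3.3]{JOR2}, which is the closest earlier proof. Finally, for graphs of bounded degree, property A is known to be equivalent to a random partition condition called strong hyperfiniteness. See Elek and Tim\'ar \cite[Theorem 1]{ET}, who build on work of Sako \cite{Sa} and Elek \cite{El}. The absolute case of Proposition \ref{prop:char} is a variant of that equivalence. In \cite{ET} the random partitions are reached through three intermediate properties and a convex separation argument, whereas here they are read off from Yu's sets.

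The introduction of \cite{JOR3} notes that relative property A makes sense for infinite families, and cautions that the theorem might then fail. For the definition by Yu's sets, a short addition to the proof shows that it does not fail.

\begin{thm*}
The preceding theorem holds for an arbitrary family $\mH$ of subgroups of $G$. No uniformity in the property A of the subgroups needs to be assumed.
\end{thm*}

In section 2 we give the definitions. In section 3 we characterize relative property A by random maps, and in section 4 we deduce the first theorem. Section 5 treats infinite families.

\section{Relative property A}

Throughout, $G$ is a countable group with a left-invariant metric $d$ whose balls are finite, and subsets of $G$ carry the restricted metric. We take $\N=\{0,1,2,\dots\}$. For a family of subgroups $\mH=\{H_i \mid i\in\I\}$, let $G/\mH=\coprod_{i\in\I}G/H_i$. An element $k\in G/\mH$ is a left coset together with its index $i$, and $d(x,k)$ denotes the distance from $x\in G$ to that coset.

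\begin{defn}[{\cite[Definition 4.1]{JOR1}}]\label{defn:relA}
The group $G$ has \emph{relative property A} with respect to $\mH$ if for all $R,\epsilon>0$ there are $S>0$ and finite nonempty sets $A_x\subset (G/\mH)\times\N$, $x\in G$, such that:
\begin{enumerate}
\item $d(x,k)<S$ whenever $(k,j)\in A_x$;
\item $|A_x\,\triangle\, A_y|<\epsilon\,|A_x|$ whenever $d(x,y)<R$.
\end{enumerate}
\emph{Property A} is the case in which $\mH$ consists of the trivial subgroup alone, so that $G/\mH=G$.
\end{defn}

The choice of $d$ is immaterial, since each ball about $e$ for one such metric lies in a ball about $e$ for any other.

\begin{rmk*}
This is the form of the definition used in \cite{JOR2}. In \cite{JOR1} it is phrased with a $G$-set $K$ having finitely many orbits, and with
\[ \rho(x,k)=\min\{d(e,u)\mid ur=x^{-1}k\} \]
in place of $d(x,k)$, where $r$ is a fixed representative of the orbit of $k$. If $r$ has stabilizer $H$ and $k=tr$, then $ur=x^{-1}k$ means $xu\in tH$, so $\rho(x,k)=d(x,tH)$. This recovers Definition \ref{defn:relA} for the stabilizers of the representatives. They are the members of $\mH$ up to conjugation and repetition, neither of which affects whether they have property A.
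\end{rmk*}

\section{A probabilistic characterization}

A \emph{random map} $\phi:X\to K$ is a family $(\phi(x))_{x\in X}$ of random elements of $K$, defined on one probability space and each taking finitely many values.

\begin{defn}
Let $X\subset G$, and let $K$ be either $X$ or $G/\mH$. A random map $\phi:X\to K$ is an \emph{$(R,\epsilon,S)$-selector} if:
\begin{enumerate}
\item $d(x,\phi(x))<S$ for every $x\in X$ and every outcome;
\item $\PP[\phi(x)\neq\phi(y)]<\epsilon$ whenever $x,y\in X$ and $d(x,y)<R$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:char}
Let $\mH$ be finite. Then $G$ has relative property A with respect to $\mH$ if and only if for all $R,\epsilon>0$ there is an $(R,\epsilon,S)$-selector $G\to G/\mH$ for some $S$. In particular, property A is equivalent to the existence of such selectors $G\to G$.
\end{prop}

\begin{proof}
Take sets $A_x$ as in Definition \ref{defn:relA}. Order the countable set $\bigcup_x A_x$ by independent uniform labels in $[0,1]$, discarding the null event of a tie. If $(k,j)$ is the first point of $A_x$, put $\phi(x)=k$. Then $d(x,\phi(x))<S$. The first point of $A_x\cup A_y$ is uniformly distributed on that set, and when it lies in $A_x\cap A_y$ we have $\phi(x)=\phi(y)$. So for $d(x,y)<R$,
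\[ \PP[\phi(x)\neq\phi(y)]\leq\frac{|A_x\,\triangle\, A_y|}{|A_x\cup A_y|}<\epsilon. \]

Conversely, let $\phi$ be an $(R,\epsilon,S)$-selector. Each value of $\phi(x)$ has the form $xgH_i$ with $d(e,g)<S$, so there are at most $M$ values, with $M$ independent of $x$. Choose $N\geq M/\epsilon$ and put
\[ A_x=\{(k,j)\in (G/\mH)\times\N \mid j<N\,\PP[\phi(x)=k]\}. \]
This set is finite, satisfies Definition \ref{defn:relA}(1), and has at least $N$ elements. If $(k,j)\in A_x\setminus A_y$, then $k$ is a value of $\phi(x)$ and
\[ N\,\PP[\phi(y)=k]\leq j<N\,\PP[\phi(x)=k]. \]
For a given $k$ this leaves at most $N\,\PP[\phi(x)=k\neq\phi(y)]+1$ integers $j$. Summing over $k$, we get for $d(x,y)<R$
\[ |A_x\setminus A_y|\leq N\,\PP[\phi(x)\neq\phi(y)]+M<2\epsilon N. \]
By symmetry $|A_x\,\triangle\,A_y|<4\epsilon N\leq 4\epsilon|A_x|$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Permanence of property A}

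\begin{thm}\label{thm:main}
Let $\mH$ be a finite family of subgroups of a countable group $G$, and assume that $G$ has relative property A with respect to $\mH$. Then $G$ has property A if and only if every member of $\mH$ does.
\end{thm}

\begin{proof}
We use Proposition \ref{prop:char} throughout. For each $x\in G$ and each coset $k$, fix a point $x_k\in k$ nearest to $x$.

Suppose that every $H_i$ has property A, and let $R,\epsilon>0$. Take an $(R,\epsilon,S)$-selector $\phi:G\to G/\mH$. Each coset $k\in G/\mH$ is isometric, by a left translation, to one of the finitely many $H_i$. It therefore has an $(R+2S,\epsilon,T)$-selector $\psi_k:k\to k$, with $T$ not depending on $k$. Working on a product probability space, take the $\psi_k$ independent of $\phi$, and define
\[ \Phi(x)=\psi_k(x_k),\qquad\text{where } k=\phi(x). \]
Then $d(x,\Phi(x))<S+T$.

Let $d(x,y)<R$. The event $\phi(x)\neq\phi(y)$ has probability less than $\epsilon$. If instead $\phi(x)=\phi(y)=k$, then $d(x_k,y_k)<R+2S$. By independence, the conditional probability that $\psi_k(x_k)\neq\psi_k(y_k)$ is then less than $\epsilon$. Hence $\PP[\Phi(x)\neq\Phi(y)]<2\epsilon$. So $\Phi:G\to G$ is an $(R,2\epsilon,S+T)$-selector, and $G$ has property A.

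For the converse, let $H$ be any subgroup of $G$. Restrict an $(R,\epsilon,S)$-selector $G\to G$ to $H$, and follow it by a nearest point map $G\to H$. The result is an $(R,\epsilon,2S)$-selector $H\to H$.
\end{proof}

\begin{rmk*}
The distribution of $\Phi(x)$ is the average of the distributions of the $\psi_k(x_k)$ with weights $\PP[\phi(x)=k]$. This is the kind of weighted combination built in \cite{Oz,DG,JOR2}, where its variation in $x$ has to be estimated. Here the choices for all $x$ are made on one probability space, so it is enough to see that $\Phi(x)$ and $\Phi(y)$ are usually equal.
\end{rmk*}

\section{Infinite families of subgroups}

At any fixed scale, $G$ has only finitely many subgroups that can be told apart. This removes the finiteness hypothesis.

\begin{thm}\label{thm:infinite}
Let $\mH$ be any family of subgroups of a countable group $G$, and assume that $G$ has relative property A with respect to $\mH$ in the sense of Definition \ref{defn:relA}. Then $G$ has property A if and only if every member of $\mH$ does.
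\end{thm}

\begin{proof}
The first half of the proof of Proposition \ref{prop:char} does not use the finiteness of $\mH$, and the proof of Theorem \ref{thm:main} applies the second half only to the family consisting of the trivial subgroup. So it suffices to show that, if all the $H_i$ have property A, then they have $(R+2S,\epsilon,T)$-selectors with a common $T$.

Let $L_i$ be the subgroup generated by $\{h\in H_i\mid d(e,h)<R+2S\}$. It has property A, by the last paragraph of the proof of Theorem \ref{thm:main} applied to $L_i\leq H_i$. A ball has only finitely many subsets, so only finitely many distinct groups occur among the $L_i$. They therefore have $(R+2S,\epsilon,T)$-selectors with a common $T$. Transport the selector of $L_i$ to each left coset of $L_i$ in $H_i$ by a left translation. Two points of $H_i$ at distance less than $R+2S$ lie in the same coset of $L_i$, so these maps together form an $(R+2S,\epsilon,T)$-selector $H_i\to H_i$.
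\end{proof}

For example, suppose that $G$ is the union of subgroups $H_1\leq H_2\leq\cdots$. Given $R$, choose $n$ so that $H_n$ contains the ball of radius $R$ about $e$, and put $A_x=\{(xH_n,0)\}$. These sets show that $G$ has relative property A with respect to $\{H_n\mid n\geq1\}$. Thus Theorem \ref{thm:infinite} includes the well-known stability of property A under increasing unions.

\end{document}
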